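\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Completeness of multi-solitons for the\\ sine-Gordon equation on time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a M\"untz theorem for the integrable sine-Gordon equation on arbitrary non-resonant time scales. If $\sum\kappa_j/(1+\kappa_j^2)=\infty$, then every continuous solution is a locally uniform limit of $N$-solitons with the prescribed parameters $\kappa_1,\dots,\kappa_N$. We determine exactly the time scales on which this condition is also necessary. They include the real line and the uniform lattices, but not the $q$-scales. On finite time scales with pairwise different steps, every solution is itself a multi-soliton.
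\end{abstract}

\section{Introduction}

The sine-Gordon equation $\phi_{xy}=\sin\phi$ describes pseudospherical surfaces, dislocations in crystals, Josephson junctions and many other systems \cite{BEMS}. Its integrable discretizations play the same role in discrete geometry \cite{BPin,Hir}. Cie\'sli\'nski, Nikiciuk and Wa\'skiewicz \cite{CNW} combined the continuous, semi-discrete and discrete equations into one equation on a product $\T_1\times\T_2$ of time scales. They found its Lax pair and its Darboux-B\"acklund transformation, and obtained one soliton by transforming the vacuum. In this paper we show that iterating their transformation gives, in the limit, \emph{all} solutions. It is enough that the parameters $\kappa_j>0$ of the successive transformations satisfy
\begin{equation}\label{muntz}
 \sum_{j}\frac{\kappa_j}{1+\kappa_j^2}=\infty .
\end{equation}
This is the condition of the classical M\"untz theorem for the exponentials $e^{-\kappa_js}$ \cite{BE}. We also prove that it is necessary if and only if at least one of the two time scales is not thin, in the sense defined below (Corollary~\ref{main}).

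We use the standard calculus on time scales \cite{BP,Hi}. A time scale $\T$ is a closed subset of $\R$, here always with at least two points. The forward jump is $t^\sigma$ and the graininess is $\mu(t)=t^\sigma-t$. If $\mu(t)>0$, the interval $(t,t^\sigma)$ is a \emph{gap}. The delta derivative obeys
\begin{equation}
 f^\sigma=f+\mu f^\Delta,\qquad (fg)^\Delta=f^\Delta g^\sigma+fg^\Delta .
\end{equation}
A linear system with rd-continuous coefficients has a unique forward solution. It depends continuously on the coefficients and analytically on analytic parameters. The delta exponential $e_\lambda$ solves $e_\lambda^\Delta=\lambda e_\lambda$, and the Cayley exponential \cite{C12} is $E_{2\lambda}=e_\lambda/e_{-\lambda}$. With $|\cdot|$ denoting Lebesgue measure,
\begin{equation}\label{cayley}
 E_{-2\lambda}(t',t)=e^{-2\lambda\,|[t,t']\cap\T|}\prod_{t\le s<t'}\frac{1-\lambda\mu(s)}{1+\lambda\mu(s)} .
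\end{equation}
As a function of $\lambda$, this is an inner function in the half-plane $\HH=\{\re\lambda>0\}$. We call $\T$ \emph{thin} if it has measure zero, no two of its gaps have the same length, and $\sum_t\mu(t)/(1+\mu(t)^2)<\infty$. The $q$-scale $\{q^k:k\in\mathbb Z\}\cup\{0\}$, $q>1$, is thin. The line, the lattice $h\mathbb Z$ and the Cantor ternary set are not.

The Darboux matrix on time scales goes back to \cite{C07}. Later work on sine-Gordon equations in this setting concerns explicit solutions: three-soliton solutions were given in \cite{Hov,SS}, and determinant formulas on a lattice in \cite{HS}. For the continuous and the discrete equation, the Goursat problem is treated in \cite{BMS,Kob}, and the loop group meaning of the B\"acklund transformation in \cite{BB,TU}. Limits of multi-solitons of other equations have been studied under boundedness or summability assumptions on the parameters \cite{GKZ,HMM,LM,Mar}. Density of finite-gap solutions at the level of jets is the subject of \cite{QS}. We have not found the criterion (\ref{muntz}) in this literature, even for the continuous or the Hirota equation. Our tools are classical: the Schur algorithm with Blaschke--Potapov factors \cite{Pot}, Julia's lemma \cite{Rud} and inner-outer factorization \cite{Dur}. Lemma~\ref{conv} is close in spirit to the uniqueness arguments for the $SU(2)$ nonlinear Fourier transform \cite{AMT}.

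\section{Lax pair}

The equation of \cite{CNW} is
\begin{equation}\label{sg}
 \frac{4}{\mu_x\mu_y}\sin\frac{\mu_x\mu_y\,\phi^{\Delta_x\Delta_y}}{4}
 =\sin\frac{\phi+\phi^{\sigma_x}+\phi^{\sigma_y}+\phi^{\sigma_x\sigma_y}}{4},
\end{equation}
where the left-hand side means $\phi^{\Delta_x\Delta_y}$ if $\mu_x\mu_y=0$. Throughout the paper we assume that the time scales are non-resonant:
\begin{equation}\label{nonres}
 \mu_x(x)\,\mu_y(y)\ne4\qquad (x\in\T_1,\ y\in\T_2).
\end{equation}
Without this assumption, three values of $\phi$ on a cell need not determine the fourth. We consider $\phi$ modulo $4\pi$, so the unknown is $u=e^{i\phi/2}$. Equation (\ref{sg}) is equivalent to
\begin{equation}\label{sgu}
 \Big(\frac{u^{\Delta_y}}{u^{\sigma_y}}\Big)^{\Delta_x}=\frac K4,\qquad
 K:=u\,u^{\sigma_x}-\bar u^{\sigma_y}\bar u^{\sigma_x\sigma_y},
\end{equation}
as one sees on multiplying (\ref{sgu}) by $-2i\exp\frac i4(\phi^{\sigma_y}+\phi^{\sigma_x\sigma_y}-\phi-\phi^{\sigma_x})$. Integrating twice, with the quotient rule, we get for $x<x'$ and $y<y'$
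\begin{equation}\label{weak}
 \frac{u(x',y')}{u(x,y')}-\frac{u(x',y)}{u(x,y)}
 =\frac14\int_y^{y'}\frac{u(x',t^\sigma)}{u(x,t)}\int_x^{x'}K(s,t)\,\Delta s\,\Delta t .
\end{equation}
By a \emph{solution} we mean a continuous unimodular function $u$ that satisfies (\ref{weak}). This includes all classical solutions, and a uniform limit of solutions is a solution.

From now on $Q\subset\T_1\times\T_2$ is a compact rectangle with lower left corner $a$ and upper right corner $p$. We denote by $\Gamma$ the path from $a$ to $p$ along the bottom side and the right side. \emph{Data} are continuous unimodular functions on $\Gamma$.

\begin{lem}\label{stab}
There is a constant $C_Q$ such that any two solutions on $Q$ satisfy $\sup_Q|u-v|\le C_Q\sup_\Gamma|u-v|$.
\end{lem}

\begin{proof}
Divide each side into finitely many pieces, each either a single gap or very short. This cuts $Q$ into rectangles that are single cells (a gap times a gap) or have area at most $1/4$. We treat them from right to left and from bottom to top, so it suffices to prove the estimate on each of them.

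Let $d$ and $d_0$ be the suprema of $|u-v|$ over such a rectangle and over its bottom and right sides. If the area is at most $1/4$, then (\ref{weak}) gives $d\le3d_0+d/2$. On a cell, (\ref{weak}) reads
\[
 u^{\sigma_x}u^{\sigma_y}=\frac{u\,u^{\sigma_x\sigma_y}+\varepsilon}{1+\varepsilon\,u\,u^{\sigma_x\sigma_y}},\qquad\varepsilon=\frac{\mu_x\mu_y}4\ne1 .
\]
Hence $u^{\sigma_y}$ is a Lipschitz function of the other three values.
\end{proof}

We identify $u$ with the real vector $\n(\phi/2)$, where $\n(\alpha)=(\cos\alpha,\sin\alpha)^T$, and write $\e_1,\e_2$ for the standard basis. Let
\[
 R(\alpha)=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},\qquad
 S(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&-\cos\alpha\end{pmatrix},\qquad J=R(\pi/2).
\]
Then $S(\alpha)S(\beta)=R(\alpha-\beta)$, $R(\alpha)S(\beta)R(\gamma)=S(\alpha+\beta-\gamma)$ and $S(\alpha)\n(\beta)=\n(\alpha-\beta)$. Put $\av\phi_x=\frac12(\phi+\phi^{\sigma_x})$ and $\av\phi_y=\frac12(\phi+\phi^{\sigma_y})$. With $\lambda=i\zeta$ and $\chi=R(-\phi/2)\Psi$, the Lax pair of \cite{CNW} becomes
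\begin{equation}\label{lax}
 \chi^{\Delta_x}=\lambda S(-\av\phi_x)\chi,\qquad
 \Psi^{\Delta_y}=V\Psi,\quad V=\frac1{4\lambda}S(\av\phi_y).
\end{equation}
In this form it makes sense for every continuous $u$.

For a horizontal or vertical segment from $t$ to $b$, directed to the right or upwards, let $\Phi(b,t)$ be the matrix that takes $\Psi(t)$ to $\Psi(b)$. The \emph{transfer matrix} $T(b,t)$ is $\Phi(b,t)$ divided by $e_\lambda$ in the horizontal case and by $e_{1/(4\lambda)}$ in the vertical case. Along $\Gamma$ these matrices are multiplied.

On a horizontal segment, the vector $\chi=R(-\phi/2)T(\cdot,t)v$ with constant $v$ satisfies
\begin{equation}\label{decay}
 \chi^\Delta=-\frac{2\lambda\,\Pi\chi}{1+\lambda\mu},\qquad
 (|\chi|^2)^\Delta=-\frac{4\re\lambda\,|\Pi\chi|^2}{|1+\lambda\mu|^2},
\end{equation}
where $\Pi=\frac12(I-S(-\av\phi_x))$ is an orthogonal projector. On a vertical segment the same holds for $\chi=T(\cdot,t)v$, with $1/(4\lambda)$ in place of $\lambda$ and with $\Pi=\frac12(I-S(\av\phi_y))$. Therefore $T$ is holomorphic and contractive in $\HH$, real for $\lambda>0$, and continuous and unitary on $i\R\setminus\{0\}$. For $t=(x,y)$ and $b=(x',y')$,
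\begin{equation}
 \det T(b,t)=\Theta(b,t):=E_{-2\lambda}(x',x)\,E_{-1/(2\lambda)}(y',y).
\end{equation}
The zeros of $\Theta$ lie in the countable set of \emph{resonant values}
\[
 Z=\{1/\mu_x(x):\mu_x(x)>0\}\cup\{\mu_y(y)/4:\mu_y(y)>0\}.
\]
The functions $u$ and $-u$ have the same transfer matrices. For the vacuum $\phi=0$ we have $T=\diag(1,\Theta)$.

We call $u$ \emph{flat} if, for every rectangle, the two boundary paths from the lower left to the upper right corner give the same transfer matrix.

\begin{lem}\label{flat}
Every flat function is a solution.
\end{lem}

\begin{proof}
Fix $x<x'$ and write $\phi=\phi(x,t)$, $\phi'=\phi(x',t)$. The matrix $X(t)=\Phi((x',t),(x,t))$ is entire in $\lambda$, say $X=X_0+\lambda X_1+\cdots$, and
\[
 X_0=R\Big(\frac{\phi'-\phi}2\Big),\qquad
 X_1=\int_x^{x'}S\Big(\frac{\phi'+\phi}2-\av\phi_x(s,t)\Big)\Delta s .
\]
Flatness gives $X^\Delta=V(x',t)X-X^\sigma V(x,t)$ for non-real $\lambda$. Integrate this from $y$ to $y'$ and take the Laurent coefficient of $\lambda^0$. The result is that $X_0(y')-X_0(y)$ equals
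\[
 \frac14\int_y^{y'}R\Big(\frac{\phi'^{\sigma}-\phi}2\Big)
 \int_x^{x'}\Big[R\big(\av\phi_x(s,t)\big)-R\big(-\av\phi_x(s,t^\sigma)\big)\Big]\Delta s\,\Delta t .
\]
Replacing each $R(\alpha)$ by $e^{i\alpha}$, we obtain (\ref{weak}).
\end{proof}

\section{Darboux-B\"acklund transformation}

For $\kappa>0$ and an angle $\theta$, the \emph{Darboux factor} is
\begin{equation}\label{dar}
 D=\frac{\lambda-\kappa S(\theta)}{\lambda+\kappa}=(I-P)+\beta_\kappa P,\qquad
 \beta_\kappa(\lambda)=\frac{\lambda-\kappa}{\lambda+\kappa},
\end{equation}
where $P$ is the orthogonal projector onto $\n(\theta/2)$. It is contractive in $\HH$ and unitary on $i\R$, with $D(\infty)=I$ and $D(0)=-S(\theta)$.

Let $u$ be flat and $\kappa\notin Z$. Then (\ref{lax}) with $\lambda=\kappa$ has a real, nowhere vanishing solution $\Psi_\kappa$ with any prescribed direction at one point. Define $\theta$ modulo $2\pi$ by requiring $\Psi_\kappa$ to be proportional to $\n(\theta/2)$. The next lemma is the transformation of \cite{C07,CNW}. We include a proof that needs only continuity of $u$.

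\begin{lem}\label{bt}
The transfer matrices of $\tilde\phi=2\theta-\phi$ satisfy
\begin{equation}\label{inter}
 \tilde T(b,t)D(t)=D(b)T(b,t).
\end{equation}
In particular, $\tilde\phi$ is flat and is a solution.
\end{lem}

\begin{proof}
Put $G=\lambda-\kappa S(\theta)$ and $C=G^{\Delta_y}+G^{\sigma_y}V-\tilde VG$. Since $\av{\tilde\phi}_y=\theta+\theta^{\sigma_y}-\av\phi_y$, the terms with $1/\lambda$ cancel, and $C$ does not depend on $\lambda$. Every solution of $\Psi^{\Delta_y}=V\Psi$ satisfies $(G\Psi)^{\Delta_y}-\tilde VG\Psi=C\Psi$. Now $G$ annihilates the solution $\Psi_\kappa$ at $\lambda=\kappa$ and the solution $J\Psi_\kappa$ at $\lambda=-\kappa$. Hence $C$ annihilates both vectors, so $C=0$. This proves (\ref{inter}) on vertical segments.

For horizontal segments put $\eta=\theta-\phi$. Then $R(-\phi/2)\Psi_\kappa$ is proportional to $\n(\eta/2)$, and
\[
 R(-\tilde\phi/2)\,G\,R(\phi/2)=-\kappa\lambda\,S(0)\big(\lambda^{-1}-\kappa^{-1}S(\eta)\big).
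\]
The same argument, in the variable $1/\lambda$, changes the angle $-\av\phi_x$ into $\eta+\eta^{\sigma_x}+\av\phi_x=\av{\tilde\phi}_x$. Conjugation by $S(0)$ reverses its sign, as required.
\end{proof}

An \emph{$N$-soliton} with parameters $\kappa_1,\dots,\kappa_N\notin Z$ is the result $u_N$ of $N$ such transformations applied to the vacuum. Parameters may be repeated, and the angles $\theta_1,\dots,\theta_N$ can be prescribed freely at one point. Since $S(\theta)u=\tilde u$, the product $\mathcal D=D_N\cdots D_1$ satisfies
\begin{equation}\label{dress}
 T_N(b,t)\mathcal D(t)=\mathcal D(b)\diag(1,\Theta(b,t)),\qquad
 \mathcal D|_{\lambda=0}\,\e_1=(-1)^Nu_N .
\end{equation}
The usual determinant formula carries over to time scales.

\begin{prop}
For distinct parameters the $N$-solitons are
\begin{equation}\label{nsol}
 \phi_N=4\arg\det\Big[\kappa_j^{N-k}\Big(1+(-1)^{k-1}i\,c_j\,E_{-2\kappa_j}(x)E_{-\frac1{2\kappa_j}}(y)\Big)\Big]_{j,k=1}^N
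\end{equation}
with real constants $c_j$, together with the limits $c_j\to\infty$. The determinant never vanishes.
\end{prop}

\begin{proof}
Identify $\R^2$ with $\C$, so that $S(\theta)z=e^{i\theta}\bar z$. Let $z^{[k]}$ be $z$ for even $k$ and $\bar z$ for odd $k$. For real $\lambda$, the polynomial $\mathcal G=\mathcal D\prod_j(\lambda+\kappa_j)$ acts by $z\mapsto\sum_{k=0}^N g_k\lambda^{N-k}z^{[k]}$. Here $g_0=1$ and $g_N=(-1)^N\kappa_1\cdots\kappa_N\,u_N$.

By Lemma~\ref{bt}, $\mathcal G(\kappa_j)$ annihilates a real solution of the vacuum Lax pair. Up to a real factor, this solution is $z_j=1+ic_jE_{-2\kappa_j}(x)E_{-1/(2\kappa_j)}(y)$, or $z_j=i$ if $c_j=\infty$. We obtain $N$ linear equations for $g_1,\dots,g_N$. If $w$ is the determinant in (\ref{nsol}), their determinant is $\bar w$, and Cramer's rule gives $u_N=w/\bar w$.

It remains to see that $w\ne0$. A solution of the homogeneous equations defines a matrix polynomial $\mathcal G_0$ of degree less than $N$ that annihilates $z_j$ at $\kappa_j$ and $iz_j$ at $-\kappa_j$. Then $\mathcal G_0\mathcal G^{-1}$ has no poles and vanishes at infinity, so $\mathcal G_0=0$.
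\end{proof}

For $N=1$, formula (\ref{nsol}) is the soliton of \cite{CNW}.

\section{Jost columns}

In this section we encode data on $\Gamma$ in one vector function of $\lambda$. Approximation of this function by products of Darboux factors will imply approximation of the data by multi-solitons.

A \emph{column} is a holomorphic map $m:\HH\to\C^2$, real for $\lambda>0$, such that $|m|\le1$ and
\[
 L(m):=\limsup_{\lambda\to+\infty}\lambda\big(1-|m(\lambda)|^2\big)+\limsup_{\lambda\to0+}\frac{1-|m(\lambda)|^2}\lambda<\infty .
\]
Clearly $|m|\le|r|$ implies $L(r)\le L(m)$. We need the following form of Julia's lemma.

\begin{lem}\label{julia}
For every column there are real unit vectors $m(\infty)$ and $m(0)$ such that, for all $\lambda>0$,
\[
 |m(\lambda)-m(\infty)|^2\le L(m)/\lambda,\qquad |m(\lambda)-m(0)|^2\le L(m)\lambda .
\]
\end{lem}

\begin{proof}
The Schwarz--Pick inequality for maps into the ball \cite[Section 8.1]{Rud} states that, for $\lambda,\lambda'>0$,
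\[
 \big(1-m(\lambda)\cdot m(\lambda')\big)^2\le\frac{(\lambda+\lambda')^2}{4\lambda\lambda'}\big(1-|m(\lambda)|^2\big)\big(1-|m(\lambda')|^2\big).
\]
Let $\lambda'\to\infty$ along a sequence with $m(\lambda')\to v$, so that $|v|=1$. Use the identity
\begin{equation}\label{id}
 2(1-m\cdot v)=1-|m|^2+|m-v|^2 .
\end{equation}
It gives first $1-m(\lambda)\cdot v\le L(m)/(2\lambda)$, and then the first claim. For the second, replace $\lambda$ by $1/\lambda$.
\end{proof}

If $\mathcal D$ is a product of Darboux factors, then $I-\mathcal D^T\mathcal D$ is rational and vanishes at $\infty$ and at $0$. Let $A_\infty/\lambda$ and $A_0\lambda$ be its leading terms at these points. For every column $m$,
\begin{equation}\label{add}
 L(\mathcal Dm)=L(m)+m(\infty)\cdot A_\infty m(\infty)+m(0)\cdot A_0m(0).
\end{equation}

A \emph{Jost column} for data $u$ is a family of columns $m(t)=m(t,\lambda)$, $t\in\Gamma$, each continuous and of unit length on $i\R\setminus\{0\}$, such that
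\begin{equation}
 m(t)=T(t,a)m(a),\qquad m(t,\infty)=\e_1,\qquad m(t,0)=u(t).
\end{equation}
By (\ref{dress}), $\mathcal D(t)\e_1$ is a Jost column for $(-1)^Nu_N$.

We call data \emph{regular} if $u=e^{i\phi/2}$, where $\phi$ is real and continuous on $\Gamma$ and has an rd-continuous delta derivative along each side. Such functions $\phi$ form a Banach space. Regular data are uniformly dense in all data.

\begin{lem}\label{jost}
Let $u$ be regular. Let $m(a)$ be a rational column, of unit length on $i\R$, with $m(a,\infty)=\e_1$ and $m(a,0)=u(a)$. Then $m(t)=T(t,a)m(a)$ is a Jost column.
\end{lem}

\begin{proof}
By (\ref{id}) it suffices to prove that $h:=1-m\cdot\e_1=O(1/\lambda)$ as $\lambda\to+\infty$ and that $1-m\cdot u=O(\lambda)$ as $\lambda\to0+$. Both bounds hold at $a$.

On the horizontal side, $m\cdot\e_1=\chi\cdot f$ with $\chi=R(-\phi/2)m$ and $f=\n(-\phi/2)$. Since $S(-\av\phi_x)f=f^\sigma$, we have $\Pi f^\Delta=f^\Delta$ and $\Pi f^\sigma=\frac12\mu f^\Delta$. Hence (\ref{decay}) gives
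\[
 (\chi\cdot f)^\Delta=\frac{\Pi\chi\cdot f^\Delta}{1+\lambda\mu}.
\]
Put $C=\int|f^\Delta|^2\Delta x$. The Cauchy--Schwarz inequality, the second formula in (\ref{decay}) and the bound $1-|m|^2\le2h$ yield
\[
 h(t)\le h(a)+\Big(\frac{C\,h(t)}{2\lambda}\Big)^{1/2},\qquad\text{so}\qquad h(t)\le2h(a)+\frac C{2\lambda}.
\]
On the vertical side $|m^\Delta|\le1/(2\lambda)$, so $h$ remains $O(1/\lambda)$.

For $\lambda\to0+$ the two sides exchange roles. On the horizontal side, $m\cdot u=\chi\cdot\e_1$ and $|\chi^\Delta|\le2\lambda$. On the vertical side the computation above applies with $\chi=m$, $f=u$ and $1/(4\lambda)$ in place of $\lambda$.
\end{proof}

\begin{lem}\label{smirnov}
Let $m$ be a Jost column such that $m(p)$ has no zeros in $\HH$. If $f$ is holomorphic in $\HH$ and $|f\,m(p)|\le C$, then $|f|\le C$.
\end{lem}

\begin{proof}
The two components of $m(p)$ have no common inner factor. Indeed, they have no common zero. A common singular factor would force $m(p)$ to have nontangential limit zero at some point of $i\R\cup\{\infty\}$, whereas $|m(p)|$ has radial limit $1$ at every such point. Therefore $f$ belongs to the Smirnov class. Its boundary values are at most $C$ in modulus, and Smirnov's maximum principle \cite[Chapter 2]{Dur} applies.
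\end{proof}

\begin{lem}\label{conv}
Let $m$ and $m_k$ be Jost columns for data $u$ and $u_k$. Suppose that $m(p)$ has no zeros in $\HH$, that $m_k(p)\to m(p)$ locally uniformly in $\HH$, and that $L(m_k(p))$ is bounded. Then $u_k\to u$ uniformly on $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $t_k\to t$ in $\Gamma$ and $u_k(t_k)\to v$ along a subsequence. We must show that $v=u(t)$. Passing to a further subsequence, we may assume that $T_k(p,t_k)\to T'$ and $m_k(t_k)\to m'$ locally uniformly in $\HH$. Write $T=T(p,t)$. Then $T'$ is contractive, $\det T'=\det T$, and $T'm'=m(p)=Tm(t)$.

Since $|m_k(p)|\le|m_k(t_k)|$, the numbers $L(m_k(t_k))$ are bounded. The estimates of Lemma~\ref{julia} therefore pass to the limit and give $m'(\infty)=\e_1$ and $m'(0)=v$.

The meromorphic matrix $M=T^{-1}T'$ maps $m'$ to $m(t)$. For any constant vector $c$, it also maps $(\adj T')c$ to $(\adj T)c$. Moreover $\det[m',(\adj T')c]=\det[m(p),c]$, where brackets denote the matrix with the given columns. Hence
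\[
 \det[m(p),c]\;M=[m(t),(\adj T)c]\;\adj[m',(\adj T')c].
\]
The right-hand side is bounded and holomorphic. Taking $c=\e_1$ and $c=\e_2$, we see that $M$ is holomorphic and, by Lemma~\ref{smirnov}, bounded. As $T$ is unitary on $i\R\setminus\{0\}$, the boundary values of $M$ are contractive. So $\|M\|\le1$ in $\HH$.

Because $\det M=1$, the matrix $M$ is unitary at every point, and therefore constant. Letting $\lambda\to+\infty$ in $Mm'=m(t)$ gives $M\e_1=\e_1$, so $M=I$. Letting $\lambda\to0+$ gives $v=u(t)$.
\end{proof}

We now recall the \emph{Schur step}. Given a column $m$ and any $\kappa>0$, choose $\theta$ so that $Pm(\kappa)=0$. Then
\begin{equation}\label{schur}
 m=Dr,\qquad r=(I-P)m+\beta_\kappa^{-1}Pm .
\end{equation}
The function $r$ is holomorphic and bounded, and $|r|=|m|$ almost everywhere on $i\R$. Thus $|m|\le|r|\le1$, and $r$ is again a column.

\begin{prop}\label{synth}
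Let $m$ be a Jost column for $u$ such that $m(p)$ has no zeros in $\HH$. Suppose that $m(p)=\mathcal D_kr_k$ for $k=1,2,\dots$, where $\mathcal D_k$ is a product of Darboux factors, $r_k$ is a column, and $|r_k(1)|\to1$. Fix a positive $\kappa_*\notin Z$. If $\mathcal D_k$ has parameters in $Z$, replace them by any sufficiently close numbers outside $Z$. Then there are $N_k$-solitons $u_k$, whose parameters are $\kappa_*$ and those of $\mathcal D_k$, such that $(-1)^{N_k}u_k\to u$ uniformly on $\Gamma$.
\end{prop}

\begin{proof}
We have $L(r_k)\le L(m(p))$ and $r_k(\infty)=\e_1$. By the maximum principle, every limit of the $r_k$ is constant. Lemma~\ref{julia} then shows that $r_k\to\e_1$ locally uniformly and that $r_k(0)\to\e_1$. Put
\[
 s_k=\frac{\lambda\e_1+\kappa_*r_k(0)}{\lambda+\kappa_*}.
\]
This is $D\e_1$ for a Darboux factor $D$ with parameter $\kappa_*$. It has the same values as $r_k$ at $0$ and $\infty$. Also $s_k\to\e_1$, and $|s_k|\ge|\beta_{\kappa_*}|$ gives $L(s_k)\le4(\kappa_*+1/\kappa_*)$. Using (\ref{add}), we get
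\[
 \mathcal D_ks_k-m(p)=\mathcal D_k(s_k-r_k)\to0,\qquad L(\mathcal D_ks_k)\le L(m(p))+L(s_k).
\]
Both $\mathcal D_ks_k$ and $L(\mathcal D_ks_k)$ depend continuously on the parameters of $\mathcal D_k$. So convergence and boundedness persist if these are changed by small enough amounts, depending on $k$. Let $u_k$ be the multi-soliton whose Darboux factors at $p$ are those of $\mathcal D_kD$, and apply Lemma~\ref{conv}.
\end{proof}

\section{Completeness of solitons on an arbitrary time scale}

Let $(\kappa_j)$ be a sequence in $(0,\infty)\setminus Z$, possibly with repetitions. Consider the multi-solitons whose parameters are finitely many terms of the sequence, each term being used at most once. We call $(\kappa_j)$ \emph{complete} if, on every rectangle $Q$, these multi-solitons are uniformly dense in the set of all solutions.

\begin{prop}\label{suff}
A sequence satisfying (\ref{muntz}) is complete. More precisely, every solution on $\T_1\times\T_2$ is the locally uniform limit, as $N\to\infty$, of $N$-solitons with parameters $\kappa_1,\dots,\kappa_N$.
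\end{prop}

\begin{proof}
By Lemma~\ref{stab} and a diagonal argument, it suffices to obtain such convergence on $\Gamma$ for a dense set of data.

Take regular data $e^{i\phi/2}$ and consider the family $u=e^{is\phi/2}$, $s\in\R$. Let $m$ be the Jost column of Lemma~\ref{jost} with $m(a)=(\lambda\e_1+u(a))/(\lambda+1)$. Then $m(p,\lambda)$ can vanish only for $\lambda\in Z\cup\{1\}$. For each such $\lambda$ it is real-analytic in $s$, and it equals $\e_1$ at $s=0$. So $m(p)$ has no zeros, except for countably many $s$. We take a non-exceptional $s$ close to $1$.

Schur steps with the parameters $\kappa_N,\kappa_{N-1},\dots,\kappa_2$ give $m(p)=\mathcal D_Nr_N$. Since $1-|\beta_\kappa|^2=4\kappa\re\lambda/|\lambda+\kappa|^2$, condition (\ref{muntz}) implies
\[
 \det\mathcal D_N=\beta_{\kappa_2}\cdots\beta_{\kappa_N}\to0\quad\text{in }\HH .
\]
Let $\mathcal D_N\to\mathcal D$ and $r_N\to r$ along a subsequence. Then $\det\mathcal D=0$, while $\mathcal Dr=m(p)$ vanishes nowhere. Hence $\mathcal D=m(p)\,\ell$ for a holomorphic row vector $\ell$ with $\ell r=1$. Apply Lemma~\ref{smirnov} to $f=\ell v$, for constant unit vectors $v$. It gives $|\ell|\le1$, and so $|r|=1$. This shows that $|r_N(1)|\to1$.

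Proposition~\ref{synth} with $\kappa_*=\kappa_1$ now yields $N$-solitons with $(-1)^Nu_N\to u$ on $\Gamma$. We use these for even $N$. For odd $N$ we apply the same construction to $-u$. The set of data $u$ for which both constructions work is still dense, because the family $\pm e^{is\phi/2}$ can be treated as follows: for the sign $-$, replace $s\phi$ by $s(\phi+2\pi)$, and approximate $u$ and $-u$ separately. In either parity, therefore, the distance from any given data to the set of $N$-solitons tends to zero.
\end{proof}

\begin{cor}
All data on $\Gamma$ extend to a unique solution on $Q$, and every solution is flat.
\end{cor}

\begin{proof}
Approximate the data by multi-solitons. They are flat, and by Lemma~\ref{stab} they converge uniformly on $Q$. The same lemma gives uniqueness.
\end{proof}

\begin{prop}\label{nec}
If $\T_1$ or $\T_2$ is not thin, then every complete sequence satisfies (\ref{muntz}).
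\end{prop}

\begin{proof}
Suppose that the series converges, and let $B$ be the Blaschke product with zeros $\kappa_j$. For multi-solitons $u_n$ built from the sequence, the products in (\ref{dress}) satisfy $|\det\mathcal D_n|\ge|B|$. We exhibit a solution that is not a locally uniform limit of such $u_n$.

\emph{First case: $\T_1$ has two gaps of the same length $\mu$.} Let $u=1$ to the left of the second gap and $u=-1$ to its right. This is a solution, since both sides of (\ref{sgu}) vanish. Take a horizontal segment from the left end $t$ of the first gap to the right end $b$ of the second. At $\rho=1/\mu$, the transfer matrix of the part before the second gap is $\diag(1,0)$, and that of the second gap is $-\diag(0,1)$. Thus $T(b,t)=0$ at $\rho$.

If $u_n\to u$, then (\ref{dress}) gives $\mathcal D_n(b,\rho)\e_1\to0$. This contradicts $|\det\mathcal D_n(b,\rho)|\ge|B(\rho)|>0$. Equal gaps in $\T_2$ are treated in the same way, with $\rho=\mu/4$.

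\emph{Second case: one of the time scales has positive measure or satisfies $\sum\mu/(1+\mu^2)=\infty$.} Suppose that the $u_n$ converge to the solution $\phi\equiv\pi$. Its transfer matrices are $\diag(1,\Theta)$ on horizontal segments and $\diag(\Theta,1)$ on vertical ones. Fix a point $a$ of which neither coordinate is maximal, and let $(d_{ij})$ be a subsequential limit of $\mathcal D_n(a)$. From (\ref{dress}) and contractivity we obtain
\begin{equation}\label{four}
\begin{array}{lll}
 \text{horizontal segments:}&|d_{12}|\le|\Theta(b,a)|,&|d_{21}|\le|\Theta(a,t)|,\\[1ex]
 \text{vertical segments:}&|d_{22}|\le|\Theta(b,a)|,&|d_{11}|\le|\Theta(a,t)|,
\end{array}
\end{equation}
for all segments starting or ending at $a$.

Assume that the hypothesis holds for $\T_1$. We claim that $d_{12}d_{21}\equiv0$. If the sum over the gaps diverges, then $\Theta\to0$ as the horizontal segment grows in one of the two directions, and the claim follows from (\ref{four}).

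If $\T_1$ has positive measure, we choose $a$ and $b$ so that the segment between them has measure $l>0$. Put
\[
 q(\lambda)=\prod_{\kappa_j\ge1}\Big(1+\frac\lambda{\kappa_j}\Big)\prod_{\kappa_j<1}\Big(1+\frac{\kappa_j}\lambda\Big).
\]
Then $\log q(r)=o(r)$ as $r\to\infty$, and $\log q(r)=o(1/r)$ as $r\to0$. By (\ref{dar}), $q\mathcal D_n(a)$ is holomorphic in $\C\setminus\{0\}$, with norm at most $q(|\lambda|)$. So $f=q\,d_{12}$ extends holomorphically to $\C\setminus\{0\}$ with the same bound. By (\ref{four}) and (\ref{cayley}), $|f|\le q(|\lambda|)e^{-2l\re\lambda}$ in $\HH$. The mean of $\log|f|$ over the circle $|\lambda|=r$ is therefore at most $-2lr/\pi+o(r)$. If $f\not\equiv0$, this mean is a finite convex function of $\log r$, hence at least $-C\log r$ for large $r$. So $f\equiv0$, and the claim follows.

We conclude that $|B|\le|d_{11}d_{22}|\le|\Theta(b,a)|$ for a nontrivial vertical segment. Thus the non-constant inner function $\Theta(b,a)$ divides $B$. This is impossible, because $\Theta(b,a)$ has a singular factor or a zero in $Z$, and $B$ has neither.

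If the hypothesis holds for $\T_2$, the same reasoning, with circles $r\to0$, gives $d_{11}d_{22}\equiv0$. A horizontal segment then produces the contradiction.
\end{proof}

On thin time scales we will use an interpolation property of Darboux factors.

\begin{lem}\label{degree}
Let $0<\kappa_0<\rho_1<\kappa_1<\dots<\rho_n<\kappa_n$, and let $\mathcal D$ be a product of Darboux factors with parameters $\kappa_0,\dots,\kappa_n$. Then the map
\[
 \Lambda:(\theta_0,\dots,\theta_n)\mapsto\big(\mathcal D(0)\e_1,\ \R\,\mathcal D(\rho_1)\e_2,\ \dots,\ \R\,\mathcal D(\rho_n)\e_2\big)
\]
takes the torus of angles onto $S^1\times(\R P^1)^n$.
\end{lem}

\begin{proof}
Put $\rho_0=0$. In (\ref{dar}), deform each number $\beta_{\kappa_j}(\rho_k)$ linearly to its sign. All matrices stay invertible, so this is a homotopy of $\Lambda$. At the end, the $j$-th factor at $\rho_k$ is $I$ for $j<k$ and $-S(\theta_j)$ for $j\ge k$. The $k$-th component of the map then has the angle $\pm\theta_k\pm\dots\pm\theta_n+\mathrm{const}$. This map is triangular, with degree $\pm2^n\ne0$. Hence $\Lambda$ is onto.
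\end{proof}

\begin{prop}\label{thin}
If both time scales are thin, there is a complete sequence with $\sum\kappa_j/(1+\kappa_j^2)<\infty$.
\end{prop}

\begin{proof}
By thinness and (\ref{nonres}), each $\rho\in Z$ comes from exactly one gap, and $\sum_{\rho\in Z}\rho/(1+\rho^2)<\infty$. In particular, $Z$ has no accumulation point in $(0,\infty)$. Fix a positive $\kappa_0\notin Z$. For each $\rho\in Z$ choose an open interval $I_\rho\subset(\rho/2,2\rho)\setminus Z$ with endpoint $\rho$, on the side of $\rho$ away from $\kappa_0$.

Our sequence will consist of three copies of $\kappa_0$ and of one number $\kappa_\rho\in I_\rho$ for each $\rho$. For any such choice the series converges. Also, for every finite $F\subset Z$, the numbers $\kappa_0$ and $\kappa_\rho$ ($\rho\in F$) interlace $F$ as in Lemma~\ref{degree}.

It suffices to prove the following. Suppose that finitely many $\kappa_\rho$ have been fixed, and that a rectangle $Q$, regular data $u$ and $\delta>0$ are given. Then finitely many further $\kappa_\rho$ can be fixed so that some multi-soliton built from the fixed terms is within $\delta$ of $u$ on $\Gamma$. Indeed, we can then run through countably many triples $(Q,u,\delta)$ and use Lemma~\ref{stab}.

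\emph{Interpolation.} Let $Z_Q$ be the set of resonant values of the gaps on $\Gamma$. Let $F\subset Z_Q$ consist of the $n$ values for which $\kappa_\rho$ is already fixed. The determinant of $T=T(p,a)$ is a Blaschke product with simple zeros at $Z_Q$. So $\ell_\rho=\ker T(\rho)$ is a real line for each $\rho\in Z_Q$. By Lemma~\ref{degree} there is a product $\mathcal D$ of Darboux factors, with parameters $\kappa_0$ and $\kappa_\rho$ ($\rho\in F$), such that
\begin{equation}\label{match}
 \mathcal D(0)\e_1=u(a),\qquad\mathcal D(\rho)\e_2\in\ell_\rho\quad(\rho\in F).
\end{equation}

\emph{General position.} We claim that, after an arbitrarily small change of $u$, every such $\mathcal D$ also satisfies
\begin{equation}\label{gen}
 \mathcal D(\kappa)\e_1\ne0\ \text{ for each parameter $\kappa$ of $\mathcal D$},\qquad
 \mathcal D(\rho)\e_1\notin\ell_\rho\quad(\rho\in Z_Q\setminus F).
\end{equation}
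The angles with $\mathcal D(\kappa)\e_1=0$ form a proper analytic subset of the torus, since $\mathcal D\e_1=\e_1$ when all angles equal $\pi$. The image of this subset under $\Lambda$ is compact and has measure zero. If the second condition fails for some $\rho$, then the tuple $(u(a),(\ell_{\rho'})_{\rho'\in F\cup\{\rho\}})$ lies in a fixed smooth image of the $(n+1)$-torus in a manifold of dimension $n+2$. This image is again compact and of measure zero.

For each finite $F'\subset Z_Q$, the map $\phi\mapsto(u(a),(\ell_\rho)_{\rho\in F'})$ is continuous and open on the Banach space of regular data. To see openness, add a constant $s_0$ to $\phi$ on all of $\Gamma$. For each $\rho\in F'$, add a constant $s_\rho$ on the part of $\Gamma$ beyond the gap of $\rho$. The line $\ell_\rho$ is the kernel of the transfer matrix of that gap, pulled back to $a$ by an invertible matrix. It depends only on the data up to the end of the gap, and it turns with nonzero speed as $s_\rho$ varies. So the Jacobian with respect to the $s$'s is triangular and nonsingular.

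Each of the countably many conditions (\ref{gen}) can therefore fail only for a nowhere dense set of data. Baire's theorem proves the claim.

\emph{Factorization.} Let $m$ be the Jost column with $m(a)=\mathcal D\e_1$. By (\ref{match}), the matrix
\[
 W=T\,\mathcal D\,\diag\Big(1,\prod_{\rho\in F}\beta_\rho^{-1}\Big)
\]
is holomorphic and bounded in $\HH$. It is unitary on $i\R\setminus\{0\}$, hence contractive. Its determinant is a Blaschke product with simple zeros at $\kappa_0$, at the $\kappa_\rho$ with $\rho\in F$, and at the points of $Z_Q\setminus F$. Its first column is $m(p)$, which has no zeros by (\ref{gen}).

Apply Schur steps to $m(p)$ at the zeros of $\det W$, one after another. At each zero, the range of the current matrix is spanned by its first column. So each step divides the whole matrix, and we obtain $W=\mathcal D_kW_k$ with $W_k$ holomorphic and contractive and $|\det W_k|\to1$. (If there are finitely many zeros, the sequence is eventually constant.) The columns $r_k=W_k\e_1$ then satisfy $|r_k(1)|\to1$.

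Now apply Proposition~\ref{synth}, with the second copy of $\kappa_0$ as $\kappa_*$, moving each resonant parameter $\rho$ slightly into $I_\rho$. For large $k$ we get a multi-soliton close to $u$ or to $-u$. In the latter case we begin the chain with one more transformation, using the third copy of $\kappa_0$ and $\theta=\pi$. This replaces $\phi=0$ by $\phi=2\pi$, and so reverses the sign of the final multi-soliton.
\end{proof}

\begin{cor}
Let $\T_1$ and $\T_2$ be finite and thin, with $n$ gaps in total, and let $\kappa_0,\dots,\kappa_n$ interlace the $n$ resonant values. Then every solution is an $(n+1)$-soliton with these parameters.
\end{cor}

\begin{proof}
Take $Q=\T_1\times\T_2$ and $F=Z$ in the last proof. The factorization stops after $n+1$ steps, with $r_k=\e_1$. By Lemma~\ref{conv}, applied to a constant sequence, $(-1)^{n+1}u$ coincides on $\Gamma$ with an $(n+1)$-soliton. This holds for a dense set of data. The $(n+1)$-solitons with the given parameters form a compact set, so it holds for all data. Lemma~\ref{stab} extends the equality to $Q$.
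\end{proof}

Propositions~\ref{suff}, \ref{nec} and \ref{thin} together give our main result.

\begin{cor}\label{main}
Let $\T_1,\T_2$ be any time scales satisfying (\ref{nonres}). If at least one of them is not thin, then a sequence $(\kappa_j)$ in $(0,\infty)\setminus Z$ is complete if and only if $\sum\kappa_j/(1+\kappa_j^2)=\infty$. If both are thin, this condition is sufficient but not necessary.
\end{cor}

\section{Summary}

The Darboux-B\"acklund transformation of \cite{CNW}, started from the vacuum, generates a dense set of solutions of the sine-Gordon equation on every non-resonant pair of time scales. For the continuous, the semi-discrete and the Hirota equation, a sequence of parameters suffices exactly when it satisfies the M\"untz condition (\ref{muntz}). The same criterion holds on all other time scales, except when both are thin. In that case suitable parameters interlacing the resonant values give a complete sequence with a convergent series. We have not described all complete sequences in the thin case, and our proofs give no rate of convergence.

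\end{document}
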